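\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{Stability of quantum motion beyond linear response:\\ the optimal bound from correlation decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear response formula of Prosen and \v Znidari\v c expresses the fidelity of quantum motion through the autocorrelation function of the perturbation, to second order in the perturbation strength $\delta$. We derive a non-perturbative counterpart for the state-averaged fidelity. It is an inequality that involves the same two-point function and nothing else, and it holds for every system, time and strength. We also construct systems that give a matching converse. For summable correlations with a non-zero sum, the earliest possible decay takes place on the time-scale $\delta^{-2}/\ln(1/\delta)$, and we find the worst-case decay curve on this scale exactly. The logarithm occurs even in a system that is mixing of all orders and has a strictly uncorrelated perturbation. A bound on four-point correlations removes it and makes the linear response formula asymptotically exact for all times $t\ll\delta^{-2}$. For a single eigenstate the optimal time-scale is shorter, namely $\delta^{-3/2}$.
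\end{abstract}

\section{Introduction}

How long a quantum evolution survives a small static error is a basic question in quantum chaos, in echo experiments and in quantum computation. Since the work of Peres \cite{Peres} it has been posed in terms of the overlap of the perturbed and the unperturbed motion. Let $U$ be a one-step propagator on a Hilbert space of dimension $\mathcal N$, let $A$ be self-adjoint, and put
\begin{equation}
U_\delta=U e^{-i\eps A},\qquad \eps=\delta/\hbar>0,\qquad F(t)=\av{U_\delta^{-t}U^t}.
\end{equation}
We call $F$ the \emph{fidelity}. The brackets denote the uniform average over initial states, $\av{X}=\tr X/\mathcal N$; single states are treated in section 4. We take $\av A=0$, which only fixes the phase of $F$.

Prosen and \v Znidari\v c \cite{PZ} related $F$ to the correlation function $C(n)=\av{A_0A_n}$, where $A_n=U^{-n}AU^n$, by the formula
\begin{equation}
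F(t)=1-\tfrac12\eps^2D_0(t)+O(\eps^3),\qquad D_0(t)=\sum_{n,n'=0}^{t-1}C(n-n').
\label{LR}
\end{equation}
They concluded that rapid loss of correlations protects quantum motion. For summable $C$ the predicted time-scale is
\begin{equation}
\tau=\frac1{\sigma\eps^2},\qquad \sigma=\frac12\sum_{n=-\infty}^{\infty}C(n),
\end{equation}
and by resumming the series under an additional factorization assumption they obtained $F=e^{-t/\tau}$ (see also \cite{JSB,CT}). However, (\ref{LR}) is an expansion at fixed $t$. The a priori bound on its remainder is of order $(\eps t\|A\|)^3$, which is very large at $t\sim\tau$. The formula therefore leaves open whether $C$ itself controls the fidelity at the times when it decays.

Later work comes close to this question in three ways (see \cite{review} for a review of the earlier part). First, the fidelity has been computed for random matrices, exactly for the Gaussian ensembles \cite{SS} and with full rigour for deformed Wigner matrices \cite{EHK}. There the ensemble fixes the correlations of all orders. Second, quantum speed limits \cite{PF} hold for every system, but they do not use the decay of $C$ and stop at $t\sim\eps^{-1}$. Third, the non-perturbative bound of Burgarth, Facchi, Gramegna and Yuasa \cite{BFGY}, and related bounds in quantum control \cite{KLR,BFKH}, do exploit time averaging. They involve operator norms, which $C$ does not determine. As explained in section 4, their method can be adapted to use $C$ together with $\|A\|$, and it then reaches $t\sim\eps^{-3/2}$. We know of no model-independent bound in terms of $C$ that goes further.

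The main result of this paper settles how much stability the two-point function guarantees. Write
\begin{equation}
C(n)=\int_{[0,\pi]}\cos n\omega\,d\mu(\omega),\qquad
K(t)=\int k_t\,d\mu,\qquad
k_t(\omega)=\min\Big\{t^2,\frac{t}{2\sin(\omega/2)}\Big\}.
\label{K}
\end{equation}
The measure $\mu$ puts the weight $|A_{mn}|^2/\mathcal N$ at the angular distance between the $m$th and $n$th eigenphases of $U$. We show that \emph{for all $U$, $A$, $\eps$ and $t$}
\begin{equation}
|1-F(t)|\le 5\,\eps^2K(t).
\label{main}
\end{equation}
Conversely, \emph{for all $C$, $\eps$ and $t$ there is a system with exactly this correlation function for which}
\begin{equation}
1-|F(t)|\ge\frac q{15}\min\{1,\eps^2K(t)\}.
\label{converse}
\end{equation}
Here $q$ is the fraction of $\mu$ in $[0,\pi/2]$. It equals $1/2$ for white noise and $1$ for a sufficiently short time step of a Hamiltonian flow. For summable $C$ with $\sigma>0$ we find the sharp constant as well:
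\begin{equation}
\lim_{\eps\to0}\ \inf\ \re F\big(\lfloor z\,\tau/\ln\tau\rfloor\big)=1-\frac{2\kappa}{\pi}z,
\qquad 0<z\le\frac{\pi x_*}{2}.
\label{sharp}
\end{equation}
The infimum is over all systems with correlation function $C$, and $\kappa=0.7246\ldots$ is the maximum of $(1-\cos x)/x$, attained at $x_*=2.331\ldots$. Thus correlation decay alone guarantees the time-scale of \cite{PZ} up to a logarithm, and the logarithm cannot be removed without further information.

In section 2 we derive the general inequalities and apply them to the different regimes of correlation decay. There we also show which further information restores the scale $\tau$ and the exponential law. In section 3 we construct solvable systems which establish (\ref{converse}) and (\ref{sharp}), exhibit the logarithm in a mixing system, and give two many-body applications. Section 4 contrasts these results with the fidelity of a single state, and section 5 concludes.

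\section{General theory}

We use the norms $\|X\|_p=\av{|X|^p}^{1/p}$ and write $\|X\|$ for the operator norm. They are unitarily invariant, increase with $p$, and obey H\"older's inequality. In particular
\begin{equation}
\|[X,Y]\|_1\le2\|X\|_2\|Y\|_2 .
\label{comm}
\end{equation}
The dimension never enters. Everything below therefore also holds for infinite systems, by which we mean a von Neumann algebra with a normal tracial state, a trace-preserving automorphism $A_n\mapsto A_{n+1}$, and a bounded $A$. Statements about summable $C$ refer to such systems.

As in \cite{PZ}, $F(t)=\av{W(t)}$, where
\begin{equation}
W(t)=e^{i\eps A_0}e^{i\eps A_1}\cdots e^{i\eps A_{t-1}}
\end{equation}
is the echo operator. For a self-adjoint function $H(s)$, let $\mathcal W[H]$ be the value at $s=t$ of the solution of $\partial_sw=i\eps wH(s)$, $w(0)=1$. Then $W(t)=\mathcal W[a]$ with $a(s)=A_{\lfloor s\rfloor}$. Duhamel's formula gives
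\begin{equation}
\|\mathcal W[H]-\mathcal W[H']\|_p\le\eps\int_0^t\|H-H'\|_p\,ds .
\label{duh}
\end{equation}

We expand $a$ in a Fourier series on $[0,t]$, with frequencies $\nu_k=2\pi k/t$ and coefficients $\Sigma_k=\int_0^ta(s)e^{-i\nu_ks}ds=\Sigma_{-k}^\dagger$. Their norms are fixed by the correlation function:
\begin{equation}
D_k:=\|\Sigma_k\|_2^2=\Big(\frac{\sin(\nu_k/2)}{\nu_k/2}\Big)^2\sum_{n,n'=0}^{t-1}C(n-n')\cos\nu_k(n-n').
\label{Dk}
\end{equation}
Linear response sees only $D_0$. We shall show that the other harmonics can be accounted for, to all orders in $\eps$, by the single number
\begin{equation}
E(t)=\frac1\pi\sum_{k=1}^\infty\frac{D_k}{k}.
\label{E}
\end{equation}

To do so we switch these harmonics off gradually. For $y>0$ define
\begin{equation}
b(s,y)=\frac1t\sum_{k\ne0}\Sigma_k e^{i\nu_ks-|\nu_k|y},\qquad
c(s,y)=\frac it\sum_{k\ne0}\operatorname{sgn}(k)\,\Sigma_k e^{i\nu_ks-|\nu_k|y}.
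\end{equation}
Both are smooth, self-adjoint and $t$-periodic in $s$, and $\partial_yb=\partial_sc$. Parseval's identity gives
\begin{equation}
\int_0^t\|b\|_2^2\,ds=\int_0^t\|c\|_2^2\,ds=\frac2t\sum_{k\ge1}D_ke^{-2\nu_ky}.
\label{pars}
\end{equation}
Let $\iint$ denote integration over $0<s<t$, $y>0$. The integral of (\ref{pars}) over $y$ equals $E/2$, so by (\ref{comm})
\begin{equation}
\iint\|[b,c]\|_1\le\iint\big(\|b\|_2^2+\|c\|_2^2\big)=E.
\label{area1}
\end{equation}
The Cauchy--Schwarz inequality, together with $2\nu_k-\nu_1\ge\nu_k$, also gives
\begin{equation}
\Big(\iint\|c\|_2\Big)^2\le\iint e^{-\nu_1y}\ \iint e^{\nu_1y}\|c\|_2^2\le\frac{t^2}{2\pi}E .
\label{area2}
\end{equation}

Now fix a self-adjoint operator $B$ and put $H=B+b(s,y)$. Let $w(s,y)$ be the corresponding propagator and $W_y=w(t,y)$. Differentiation with respect to the parameter $y$ yields
\[
\partial_yW_y=i\eps\Big(\int_0^tw\,(\partial_sc)\,w^\dagger ds\Big)W_y .
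\]
We insert $w(\partial_sc)w^\dagger=\partial_s(wcw^\dagger)-i\eps w[H,c]w^\dagger$ and use $c(t,y)=c(0,y)$. The result is
\begin{equation}
\partial_yW_y=i\eps\,[W_y,c(0,y)]+\eps^2\mathcal R_yW_y,\qquad
\mathcal R_y=\int_0^tw\,[H,c]\,w^\dagger ds .
\label{flow}
\end{equation}
The first term is an infinitesimal similarity transformation and drops out of traces. Hence $\partial_y\av{W_y^n}=n\eps^2\av{\mathcal R_yW_y^n}$ for every integer $n$. For a trigonometric polynomial $\varphi(\theta)$ with $|\varphi'|\le1$ it follows that
\begin{equation}
\big|\partial_y\av{\varphi(\arg W_y)}\big|\le\eps^2\|\mathcal R_y\|_1\le\eps^2\int_0^t\|[B+b,c]\|_1\,ds .
\label{key}
\end{equation}
The unknown propagator $w$ has disappeared from the right-hand side. By (\ref{duh}), $W_y$ converges in $\|\cdot\|_2$ to $\mathcal W[B+a-\Sigma_0/t]$ as $y\to0$, and to $e^{i\eps tB}$ as $y\to\infty$. We integrate (\ref{key}) between these limits for two choices of $B$.

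First let $B=\Sigma_0/t$ and $\varphi=e^{i\theta}$. With (\ref{comm}), (\ref{area1}) and (\ref{area2}) we obtain
\begin{equation}
\big|F(t)-\av{e^{i\eps\Sigma_0}}\big|\le\eps^2\Big(E+\sqrt{2D_0E/\pi}\Big).
\label{I}
\end{equation}
Second, let $B=0$, so that the end points are $\widetilde W=\mathcal W[a-\Sigma_0/t]$ and $1$. For $\varphi$ we take the Fej\'er means of the function $|\theta|$ on $[-\pi,\pi]$, which converge uniformly and have $|\varphi'|\le1$. This gives $\av{|\arg\widetilde W|}\le\eps^2E$. Since $1-\cos\theta\le\kappa|\theta|$, we get $\|\widetilde W-1\|_2^2\le2\kappa\eps^2E$. Moreover $\|W-\widetilde W\|_2\le\eps\sqrt{D_0}$ by (\ref{duh}), and $\|W-1\|_2^2=2(1-\re F)$. Therefore
\begin{equation}
1-\re F(t)\le\eps^2\Big(\sqrt{D_0/2}+\sqrt{\kappa E}\Big)^2 .
\label{II}
\end{equation}
\emph{The inequalities (\ref{I}) and (\ref{II}) hold for all $\eps$ and $t$, with no assumption on the dynamics.} Omitting $E$ from the right-hand side of (\ref{II}) leaves exactly the linear response term. Stationarity was not used either, so both inequalities apply to arbitrary gate sequences, with $\av{A_nA_{n'}}$ in place of $C(n-n')$.

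Equation (\ref{flow}) is a form of the non-Abelian Stokes theorem. Bounds on a holonomy by the integrated curvature are known \cite{CVS,IGO}, harmonic spanning surfaces go back to Douglas \cite{Douglas}, and $\kappa$ appears in the speed limit of Chau \cite{Chau}. The point here is to measure the curvature in the trace norm, where (\ref{comm}) reduces it to two-point data.

It remains to compare $D_0$ and $E$ with $K$. All three are linear in $\mu$, so it suffices to take $C(n)=\cos n\omega$. By (\ref{Dk}) we may then compute with the scalar function $a(s)=e^{i\omega\lfloor s\rfloor}$, for which
\[
D_0=|\Sigma_0|^2,\qquad E=\frac1t\sum_{k\ne0}\frac{|\Sigma_k|^2}{|\nu_k|},\qquad \sum_k|\Sigma_k|^2=t^2 .
\]
In particular $D_0\le t^2$ and $E\le t^2/2\pi$. For $\omega>0$ put $\varrho=1/(2\sin(\omega/2))$. The function $a$ has a piecewise linear primitive $\xi$ with $\xi(n)=e^{i\omega n}/(e^{i\omega}-1)$, so $|\xi|\le\varrho$. Hence $|\Sigma_0|\le2\varrho$ and $D_0\le2t\varrho$. Integration by parts gives $\Sigma_k=\Sigma_0+i\nu_k\xi_k$, where the Fourier coefficients $\xi_k$ obey $\sum|\xi_k|^2\le t^2\varrho^2$. As $\sum_{k\ne0}\nu_k^{-2}=t^2/12$,
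\[
E\le\Big(\sum_{k\ne0}\frac{|\Sigma_k|^2}{\nu_k^2}\Big)^{1/2}\le\Big(1+\frac1{\sqrt3}\Big)t\varrho .
\]
After integration over $\mu$ we have, for every system,
\begin{equation}
D_0\le2K,\qquad E\le1.6\,K .
\label{DEK}
\end{equation}
Finally $|\av{e^{i\eps\Sigma_0}}-1|\le\eps^2D_0/2$, because $\av{\Sigma_0}=0$. With (\ref{I}) this gives $|1-F|\le(1+1.6+1.43)\eps^2K$, which proves (\ref{main}).

\subsection{Regime of summable correlations}

\subsubsection{Two-point information only.}

Let $I(t)=\sum_{|n|<t}|C(n)|$. By (\ref{Dk}), $D_k\le tI(t)\min\{1,t^2/(\pi k)^2\}$. Splitting the sum (\ref{E}) at $k=t$ gives $E\le tI(t)(\ln t+1.06)/\pi$. Then (\ref{II}) implies, in any dimension,
\begin{equation}
1-\re F(t)\le\eps^2(D_0+2\kappa E)\le\tfrac12\,\eps^2I(t)\,t\,(3+\ln t).
\label{mix}
\end{equation}

Suppose now that $C$ is summable and $\sigma>0$. Then $d\mu=S(\omega)d\omega/\pi$, where $S(\omega)=\sum_nC(n)e^{in\omega}$ is continuous and $S(0)=2\sigma$. As $t\to\infty$, (\ref{Dk}) gives $D_k/t\to2\sigma$ uniformly for $0\le k\le t/\ln t$. The remaining terms of (\ref{E}) contribute $O(t\ln\ln t)$. Thus $E=(2\sigma/\pi+o(1))\,t\ln t$, while $D_0=O(t)$, and
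\begin{equation}
1-\re F(t)\le\Big(\frac{2\kappa}{\pi}+o(1)\Big)\frac{t\ln t}{\tau}.
\label{asym}
\end{equation}
The term $o(1)$ depends only on $t$ and $C$. This proves one half of (\ref{sharp}). The other half is proved in section 3.1.

\subsubsection{Four-point information and the linear response formula.}

For a block of $n$ consecutive steps we use the first two terms of the Magnus expansion, as in \cite{review}:
\[
\Sigma(n)=\sum_{l=0}^{n-1}A_l,\qquad \Gamma(n)=\frac i2\sum_{0\le l<l'<n}[A_l,A_{l'}].
\]
Assume that
\begin{equation}
\|\Sigma(n)\|_4^2\le Mn,\qquad\|\Gamma(n)\|_2\le Mn\qquad(1\le n\le t).
\label{four}
\end{equation}
These conditions say that two sums of four-point functions are $O(n^2)$. They hold, for instance, if $\av{A_{l_1}A_{l_2}A_{l_3}A_{l_4}}$ is bounded in modulus by a sum, over the three pairings, of products of summable functions of the paired time differences.

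To a block we attach $X=\eps\Sigma$, $P=\eps^2\Gamma$ and the unitary operator $V=e^{iX}e^{iP}$. We compare $V$ with $W$ by repeatedly halving the block. This is the sewing argument of rough path theory \cite{Lyons,FPM,DS}, carried out in the trace norm.

For any self-adjoint $X_1,X_2$ let $R=\frac i2[X_1,X_2]$ and $T(\lambda)=e^{-i\lambda(X_1+X_2)}e^{i\lambda X_1}e^{i\lambda X_2}$. Differentiation gives $T'=iGT$ with
\[
G(\lambda)=2\int_0^\lambda e^{-i\lambda(X_1+X_2)}e^{i\lambda'X_1}R\,e^{-i\lambda'X_1}e^{i\lambda(X_1+X_2)}d\lambda' .
\]
Hence $\|G\|_1\le2\lambda\|R\|_1$ and
\[
\|G-2\lambda R\|_1\le\lambda^2\|[X_1,R]\|_1+2\lambda^2\|[X_1+X_2,R]\|_1 .
\]
Comparing $T(\lambda)$ with $1$ and with $e^{i\lambda^2R}$, and using (\ref{comm}), we find
\begin{align}
\|e^{iX_1}e^{iX_2}-e^{i(X_1+X_2)}\|_1&\le\|X_1\|_2\|X_2\|_2,\label{bch1}\\
\|e^{iX_1}e^{iX_2}-e^{i(X_1+X_2)}e^{iR}\|_1&\le\tfrac{10}3\,\|R\|_2\max_j\|X_j\|_2 .\label{bch2}
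\end{align}

Suppose $M\eps^2t\le1$. Split a block of length $n$, $2\le n\le t$, into blocks of lengths $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$. Then $X=X_1+X_2$ and $P=P_1+P_2+R$. With $h^2=M\eps^2n_1\le1$ we have $\|X_j\|_4\le h$, $\|P_j\|_2\le h^2$ and $\|R\|_2\le h^2$. We turn $V_1V_2$ into $V$ in three moves. Exchanging $e^{iP_1}$ and $e^{iX_2}$ costs at most $2h^3$, by (\ref{bch1}). Merging $e^{iX_1}e^{iX_2}$ costs at most $\frac{10}3h^3$, by (\ref{bch2}). Merging $e^{iR}e^{iP_1}e^{iP_2}$ costs at most $3h^4$, by (\ref{bch1}). The error $e(n)=\|W(n)-V\|_1$ therefore obeys
\[
e(1)=0,\qquad e(n)\le e(n_1)+e(n_2)+9(M\eps^2n_1)^{3/2}.
\]
The ratio $\vartheta=n_1/n$ lies in $[\frac12,\frac23]$, where $19[\vartheta^{3/2}+(1-\vartheta)^{3/2}]+9\vartheta^{3/2}<19$. By induction
\begin{equation}
e(n)\le19\,(M\eps^2n)^{3/2}.
\label{sew}
\end{equation}

Next let $Q=1+iX-\frac12X^2+iP$, which is the echo operator of the block expanded to second order. From
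\[
V-Q=(e^{iX}-1-iX+\tfrac12X^2)+(e^{iP}-1-iP)+(e^{iX}-1)(e^{iP}-1)
\]
we get
\begin{equation}
\|V-Q\|_p\le\tfrac16\|X\|_{3p}^3+\tfrac12\|P\|_{2p}^2+\|X\|_{2p}\|P\|_{2p}.
\label{VQ}
\end{equation}
Both $X$ and $P$ are traceless, so $\av Q=1-\frac12\eps^2D_0$. Taking $p=1$ and $n=t$, we conclude that \emph{under the assumption (\ref{four})}
\begin{equation}
\big|F(t)-1+\tfrac12\eps^2D_0(t)\big|\le21\,(M\eps^2t)^{3/2}.
\label{LRrem}
\end{equation}
For $M\eps^2t>1$ this holds trivially, since $D_0\le Mt$. Thus the remainder in (\ref{LR}) is of order $\eps^3t^{3/2}$. If $M$ is independent of $t$ and $\sigma>0$, the linear response formula has a vanishing relative error for all $t\ll\tau$.

\subsubsection{Exponential decay.}

The same estimates give the exponential law without any resummation. Consider a sequence of systems with $\eps\to0$ and $\sigma\eps^2t\to z$, for constants $\sigma,z>0$. For fixed $m$, take $m$ consecutive blocks of length $n=\lfloor t/m\rfloor$, with operators $V_j$ and $Q_j$. We assume:

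\medskip\noindent
{\bf (i)} The bounds (\ref{four}) hold with a fixed $M$ for the norms $\|\Sigma\|_6$ and $\|\Gamma\|_4$.

\noindent
{\bf (ii)} For each $m$, $D_0(n)/n\to2\sigma$.

\noindent
{\bf (iii)} For each $m$ and each $l\le m$, the blocks factorize:
\[
\av{Q_1\cdots Q_m}-\prod_{j\le m}\av{Q_j}\to0,\qquad \|Q_1\cdots Q_l\|_2^2-\prod_{j\le l}\|Q_j\|_2^2\to0 .
\]

\noindent
Assumption (iii) is a block version of the factorization used in \cite{PZ}. It concerns correlation functions of order at most $4m$, and it requires no rate and no uniformity in $m$.

Put $h^2=M\eps^2n=O(1/m)$, with $m$ so large that $h\le1$. The last $t-mn<m$ steps change $F$ by at most $m\eps\sqrt M\to0$. Replacing the echo operator of each block by $V_j$ costs at most $19mh^3$, by (\ref{sew}). By (\ref{VQ}), $\|V_j-Q_j\|_2\le2h^3$, so $\|Q_j\|_2\le1+2h^3$. The average of
\[
V_1\cdots V_m-Q_1\cdots Q_m=\sum_{j=1}^mQ_1\cdots Q_{j-1}(V_j-Q_j)V_{j+1}\cdots V_m
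\]
is then at most $2mh^3[(1+2h^3)^m+o(1)]$ in modulus, by Cauchy--Schwarz and (iii). Since $\av{Q_j}\to1-z/m$, we have $\limsup|F(t)-(1-z/m)^m|=O(m^{-1/2})$. Letting $m\to\infty$ gives
\begin{equation}
F(t)\to e^{-z}.
\label{exp}
\end{equation}

Factorization up to a fixed finite order would not suffice. For every $m$, Bradley and Pruss \cite{BP} constructed a bounded stationary sequence of random variables, any $m$ of which are independent, that violates the central limit theorem. For such commuting $A_n$ the fidelity is the characteristic function of $\Sigma(t)$, so (\ref{exp}) fails for some $z$.

\subsection{Non-ergodic regime}

Let $\bar A$ be the time average of $A$ and $\bar C=\av{\bar A^2}=\mu(\{0\})$. For $\bar C>0$ the prediction of \cite{PZ} is $F\approx\av{e^{i\eps t\bar A}}$. We now bound its error.

Put $K'=K-\bar Ct^2$, which is the function (\ref{K}) for $A-\bar A$. Subtracting $\bar A$ leaves the harmonics with $k\neq0$ unchanged, so $E\le1.6K'$ by (\ref{DEK}). The operator $\Sigma'=\Sigma_0-t\bar A$ is orthogonal to all conserved operators, and $\|\Sigma'\|_2^2\le2K'$. Hence $D_0\le\bar Ct^2+2K'$. Also, the function $\lambda\mapsto\av{e^{i\eps(t\bar A+\lambda\Sigma')}}$ has zero derivative at $\lambda=0$, and its second derivative is at most $2\eps^2K'$ in modulus. It therefore changes by at most $\eps^2K'$ on $[0,1]$. With (\ref{I}) we obtain, for all $\eps$ and $t$,
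\begin{equation}
\big|F(t)-\av{e^{i\eps t\bar A}}\big|\le\eps^2\Big(5K'+2t\sqrt{\bar CK'}\Big).
\label{ne}
\end{equation}
By dominated convergence $K'=o(t^2)$, so the error vanishes on the decay scale $t\sim1/\eps$.

\subsection{Time-scales and finite dimension}

By (\ref{main}) and (\ref{converse}), for $q>0$ the earliest decay time $t_{\min}$ compatible with a given $C$ is determined by $\eps^2K(t_{\min})\asymp1$. Here $\asymp$ means equality up to constant factors. Integration by parts in (\ref{K}) gives
\begin{equation}
K(t)\asymp t\,C(0)+t\int_{1/t}^{\pi}\frac{\mu([0,\omega])}{\omega^2}\,d\omega .
\label{Kparts}
\end{equation}
If $\mu([0,\omega])\asymp\omega^\alpha$, there are three cases.

\medskip\noindent
{\bf (a)} For $0\le\alpha<1$, which means non-ergodic or slowly mixing motion, $K\asymp t^{2-\alpha}$ and $t_{\min}\asymp\eps^{-2/(2-\alpha)}$. This is the scale suggested by linear response, with no correction.

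\noindent
{\bf (b)} For $\alpha=1$, the usual mixing case, $K\asymp t\ln t$ and $t_{\min}\asymp\eps^{-2}/\ln(1/\eps)$.

\noindent
{\bf (c)} For $\alpha>1$, $K\asymp t$ and $t_{\min}\asymp\eps^{-2}$, even when $D_0$ stays bounded. This agrees with the $\delta^{-2}$ lifetime of the frozen fidelity found in \cite{freeze}.

\medskip
For finite $\mathcal N$ a chaotic system has a small atom at $\omega=0$, estimated in \cite{PZ} as $\bar C=4\sigma/\mathcal N$. It governs the decay below the perturbative border $\delta_{\rm p}=\hbar\sqrt{2/(\sigma\mathcal N)}$, on the scale $\tau_{\rm p}=1/(\eps\sqrt{\bar C})\asymp\mathcal N\delta_{\rm p}/\delta$. Assume this value of $\bar C$, and assume $\mu((0,\omega])\le\const\,\sigma\omega$. Then $K'\le\const\,\sigma t(1+\ln t)$, and for $t=O(\tau_{\rm p})$ we have $\eps^2K'=O\big((\delta/\delta_{\rm p})\ln\tau_{\rm p}\big)$. By (\ref{ne}), first-order perturbation theory for the fidelity is thus valid whenever $\delta\ll\delta_{\rm p}/\ln\mathcal N$. No lower bound on individual level spacings is needed.

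\section{Solvable examples}

\subsection{Sums of two-level systems}

Let $U=e^{-i\omega\sigma_z/2}$ and $A=g\sigma_x$, where $\sigma_x,\sigma_z$ are Pauli matrices. Then $C(n)=g^2\cos n\omega$, and the fidelity $f$ is real. Suppose that $\omega$ and $\gamma=\eps g$ lie in $[0,\pi/2]$. The eigenphases of $U_\delta$ are $\pm(\omega/2+\Delta)$, where $\cos(\omega/2+\Delta)=\cos(\omega/2)\cos\gamma$. The level shift $\Delta\ge0$ thus obeys
\begin{equation}
1-\cos\gamma=1-\cos\Delta+\tan(\omega/2)\sin\Delta .
\label{shift}
\end{equation}
The rotation axis of $U_\delta$ has the $z$ component $\zeta=\tan(\omega/2)\cot(\omega/2+\Delta)\in[0,1]$, and
\begin{equation}
f(t)=\frac{1+\zeta}2\cos t\Delta+\frac{1-\zeta}2\cos t(\Delta+\omega).
\label{f}
\end{equation}
In a direct sum or direct integral of such blocks, both $C$ and $F$ are weighted averages. The weights are the fractions of the Hilbert space which the blocks occupy.

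Let $\mu$, $\eps$ and $t$ be given. Choose an angle $x$ with $0<x/t\le\pi/4$ and a set $J\subset[0,\pi/2]$ with $\mu(J)>0$. For $\omega\in J$ define $\gamma(\omega)$ by (\ref{shift}) with $\Delta=x/t$, and put
\[
\Lambda=\eps^2\int_J\gamma^{-2}d\mu .
\]
For any $0<p<\min\{1,\Lambda\}$ we give these \emph{tuned} blocks the weights $(p/\Lambda)\eps^2\gamma^{-2}d\mu$. Their total weight is $p$, and they produce the part $(p/\Lambda)\mu|_J$ of the spectral measure. The rest of $\mu$ is produced by blocks of an arbitrarily small total weight $\eta$, with correspondingly large $g$. The remaining weight $1-p-\eta$ goes to blocks with $g=0$. The resulting system has exactly the correlation function $C$, and
\begin{equation}
p(1-\bar f)\le1-F(t)\le p(1-\bar f)+2\eta,
\label{mixture}
\end{equation}
where $\bar f$ is the mean of $f(t)$ over the tuned blocks. If $\mu$ consists of finitely many atoms, we can round the tuned weights down to rational numbers and choose the other weights rational. The system is then finite-dimensional.

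First take $x=\pi/4$ and $J=[0,\pi/2]$ (for $q=0$ there is nothing to prove). By (\ref{f}), $1-f\ge\frac12(1-\cos\frac\pi4)>0.146$. By (\ref{shift}),
\[
\gamma^2\le\frac{\pi^2}4(1-\cos\gamma)\le\frac{\pi^2}4\Big(\frac{\pi^2}{32t^2}+\frac{\sqrt2\,\pi}{4t}\sin\frac\omega2\Big)\le\frac{2.14}{k_t(\omega)} .
\]
Since $k_t$ is non-increasing, $\int_Jk_t\,d\mu\ge qK$. Hence $\Lambda>0.46\,q\eps^2K$, and we may take $p=0.46\,q\min\{1,\eps^2K\}$. For $\eta<0.04$, (\ref{mixture}) shows that $F>0$, and it proves (\ref{converse}). Some factor like $q$ is unavoidable in discrete time: if $\mu$ is concentrated at $\pi$, then $A_n=(-1)^nA$ and $F=1$ at all even times.

Second, let $C$ be summable with $\sigma>0$, and let $t=\lfloor z\tau/\ln\tau\rfloor$ with $\eps\to0$. Take $x=x_*$ and $J=[(\ln t)/t,\,1/\ln t]$. Uniformly on $J$ we have $\Delta\ll\omega\ll1$. Therefore $\zeta\to1$, $f\to\cos x_*$ and $\gamma^2=(1+o(1))\,\omega x_*/t$. It follows that
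\[
\Lambda=(1+o(1))\,\frac{\eps^2t}{x_*}\,\frac{2\sigma}\pi\ln t\ \longrightarrow\ \frac{2z}{\pi x_*}.
\]
For $z\le\pi x_*/2$ we may let $p$ tend to this limit and $\eta$ tend to zero. Then $1-F\to2z(1-\cos x_*)/(\pi x_*)=2\kappa z/\pi$. Together with (\ref{asym}) this proves (\ref{sharp}).

The example shows where the logarithm comes from. The second-order shifts $\pm\eps^2g^2/\omega$ of the two levels cancel in the trace, so they are invisible in (\ref{LR}). They still dephase the motion, and every octave of frequencies between $1/t$ and $1$ can contribute equally to their absolute size.

\subsection{A mixing system with an uncorrelated perturbation}

The systems above are not ergodic, and they depend on $\eps$. We now remove both features.

Let $\omega_j=\exp(-2^j)$ and $J_j=[\omega_{j+1},\omega_j]$ for $j\ge0$. To each site $n\in\mathbb Z$ and each species $j$ we attach a spin $1/2$, a random frequency distributed as $2^{-j}d\omega/\omega$ on $J_j$, and a mark which is present with probability $r_j=\omega_{j+3}$. All random variables are independent. A further tensor factor is generated by Majorana operators $\chi_n$, with $\{\chi_n,\chi_{n'}\}=2\delta_{nn'}$. The state is the product of the expectation and the normalized traces, and the dynamics is the shift $n\to n+1$. Averages of observables supported on disjoint intervals factorize, and local observables are dense. The system is therefore mixing of all orders.

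At time $n$, let $\ell\le n$ be the last marked site of species $j$. Using the spin and the frequency $\omega$ of that site, define
\[
A^{(j)}_n=\sqrt{2^j\omega}\ e^{i(n-\ell)\omega\sigma_z/2}\,\sigma_x\,e^{-i(n-\ell)\omega\sigma_z/2}.
\]
This is a two-level system which is replaced by a fresh one at each mark. The norms $\|A^{(j)}\|\le(2^j\omega_j)^{1/2}$ are summable, and
\[
\av{A^{(j)}_0A^{(j)}_n}=(1-r_j)^{|n|}\int_{J_j}\cos n\omega\,d\omega .
\]
The corresponding spectral function $S_j$ is $\pi$ times the indicator of $J_j\cup(-J_j)$, smoothed by a Poisson kernel of width $r_j$. Thus $0\le S_j\le\pi$. Unless $|\omega|\in[\omega_{j+1}/2,2\omega_j]$, the tail of the kernel gives $S_j(\omega)\le\const\,r_j/\omega_{j+1}$, which is summable in $j$. No frequency lies in more than two of these intervals. Hence $S_*=\sup_\omega\sum_jS_j(\omega)$ is finite.

Let $u_l$ be the Fourier coefficients of the even function $(S_*-\sum_jS_j)^{1/2}$, and put
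\[
A_n=\sum_{j\ge0}A_n^{(j)}+\sum_lu_l\chi_{n+l}.
\]
The last sum has norm $(\sum_l u_l^2)^{1/2}$ and spectral function $S_*-\sum_jS_j$. So $A$ is bounded, and $C(n)=S_*\delta_{n,0}$ exactly.

The parts of $A$ belong to different tensor factors. The fidelity is therefore a product, and $|F|\le|F_j|$, where $F_j$ is the fidelity of any one species. For small $\eps$ choose $j$ with $\omega_{j+2}\le\eps<\omega_{j+1}$, so that $\frac14\ln\frac1\eps\le2^j<\frac12\ln\frac1\eps$. Uniformly on $J_j$ we have $\gamma^2/\omega=2^j\eps^2\ll\omega\ll1$. By (\ref{shift}), $\Delta=(1+o(1))2^j\eps^2$ and $\zeta\to1$. At the time $t_\eps=\lfloor\pi/(2^{j+1}\eps^2)\rfloor$, (\ref{f}) then gives $f\to\cos\frac\pi2=0$ uniformly on $J_j$. The probability that the spin is replaced before $t_\eps$ is at most $r_jt_\eps\le\pi/2^{j+1}\to0$, because $r_j\le\eps^2$. We conclude that \emph{in this fixed mixing system}
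\begin{equation}
C(n)=S_*\delta_{n,0},\qquad t_\eps\le\frac{2\pi}{\eps^2\ln(1/\eps)},\qquad\lim_{\eps\to0}F(t_\eps)=0 .
\end{equation}
Both (\ref{LR}) and the exponential law would predict $F(t_\eps)\to1$. Mixing and summable two-point correlations are thus not enough for the time-scale $\tau$. A quantitative condition on higher correlations, such as (\ref{four}) or the factorization assumed in \cite{PZ}, is indispensable.

\subsection{Many-body systems}

Our bounds involve neither $\|A\|$ nor $\mathcal N$. They can be applied to interacting systems in which only two-point functions are known.

Consider a brickwork circuit of identical dual-unitary gates on a ring of $2L$ sites. Bertini, Kos and Prosen \cite{BKP} proved that after $n\le L/2$ periods a traceless one-site operator $a$ is correlated with one-site operators $a'$ at only one site, which lies on a light ray. The correlation there equals $\av{\mathcal M_\pm^{2n}(a)\,a'}$, where $\mathcal M_\pm$ are two one-site channels fixed by the gate. Assume that both channels have spectral radius below $1$ on traceless operators. Let $A$ be any sum of traceless one-site terms of norm at most $1$, on $v$ different sites. Then $I(t)\le\const\,v$, and (\ref{mix}) gives
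\[
1-\re F(t)\le\const\,\eps^2v\,t\,(3+\ln t),\qquad t\le L/2 .
\]
The evolution of a one-site observable $O$ with $\|O\|\le1$ is affected only by the terms inside its light cone, so we may take $v\le4t+1$. Since $U_\delta^{-t}OU_\delta^t=WO_tW^\dagger$,
\begin{equation}
\|U_\delta^{-t}OU_\delta^t-O_t\|_2\le2\|W-1\|_2\le\const\,\eps\,t\sqrt{3+\ln t},
\end{equation}
uniformly in $L\ge2t$. For comparison, the bounds on local observables for general one-dimensional dynamics are of order $\eps t^2$ for arbitrary errors and $\eps t^{3/2}$ for random ones \cite{CTP}.

As a second example, let $U$ commute with a charge $Z$ with integer spectrum, and let $A$ have no matrix elements between states of equal charge. A spin chain with conserved magnetization and a transverse perturbation is of this type. Add a uniform field by replacing $U$ with $Ue^{-i\theta Z}$. The part of $A$ that changes the charge by $m\ne0$ contributes to $C(n)$ with a factor $e^{imn\theta}$. The average of $C(n)$ over $\theta$ is therefore $\av{A^2}\delta_{n,0}$. The middle expression in (\ref{mix}) is linear in $C$, so
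\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\big(1-\re F(t)\big)\le\tfrac12\,\eps^2\av{A^2}\,t\,(3+\ln t).
\end{equation}
This holds at all times and sizes, whether the system is integrable or chaotic.

\section{Fidelity of a single state}

For a pure state $\psi$ the fidelity is $F_\psi=\langle\psi|W|\psi\rangle$. The quantity $1-\re F_\psi$ is non-negative, and its mean over an orthonormal basis, or over coherent states, is $1-\re F$. By Markov's inequality,
\[
1-\re F_\psi(t)\le5\eps^2K(t)/\eta
\]
for all but a fraction $\eta$ of these states. The exceptional states can behave differently, as we now show.

Let $\psi$ be an eigenstate of $U$ whose own correlation sums obey $\|\Sigma(n)\psi\|^2\le In$ for all $n$, with a constant $I$. For the uniform average, the corresponding condition $D_0(n)\le In$ implies $\mu([0,\omega])\le\const\,I\omega$, because $D_0(n)\ge\const\,n^2\mu([0,1/n])$. By (\ref{Kparts}) it would then give stability up to $\eps^{-2}/\ln(1/\eps)$.

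For a single state we use summation by parts, in the manner of \cite{BFGY}. With $\Sigma^{(l)}=\sum_{l<l'<n}A_{l'}$,
\[
W(n)-1-i\eps\Sigma(n)=\sum_{l=0}^{n-1}W(l)\Big[(e^{i\eps A_l}-1-i\eps A_l)+i\eps(e^{i\eps A_l}-1)\Sigma^{(l)}\Big].
\]
Hence $\|(W(n)-1)\psi\|\le\eps\sqrt{In}\,(1+2\eps n\|A\|)$. The left-hand side is subadditive in $n$, because $\psi$ is an eigenstate. For $t\ge1/(\eps\|A\|)\ge1$ we put $n=\lfloor1/(\eps\|A\|)\rfloor$ and cut the time interval into at most $2t/n$ blocks of length at most $n$. This gives
\begin{equation}
1-\re F_\psi(t)\le36\,I\|A\|\,\eps^3t^2 ,
\end{equation}
that is, stability up to $t\sim\eps^{-3/2}$.

This exponent is optimal. For $\eps\le1$ take a two-level system with
\[
\Pi=|1\rangle\langle1|,\qquad U=e^{-i\eps\Pi},\qquad A=\sqrt\eps\,\sigma_x-\Pi,\qquad\psi=|0\rangle .
\]
Then $\|A\|\le2$ and $\|\Sigma(n)\psi\|^2=\eps\sin^2(n\eps/2)/\sin^2(\eps/2)\le\pi n$. On the other hand $\|U_\delta-e^{-i\eps^{3/2}\sigma_x}\|\le\frac12\eps^{5/2}$, so
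\begin{equation}
F_\psi(t)=\cos(\eps^{3/2}t)+O(\eps^{5/2}t).
\end{equation}
The perturbation shifts the other level into resonance, and the correlation function of $\psi$ does not detect this shift. The uniform average is therefore essential for passing from $\eps^{-3/2}$ to $\eps^{-2}/\ln(1/\eps)$.

\section{Summary and discussion}

We have turned the relation between fidelity and correlation decay into an inequality valid at all times and perturbation strengths. The Fej\'er kernel of linear response is replaced by the kernel $k_t$ of (\ref{K}), whose longer tail accounts for second-order level shifts. With this replacement the two-point function determines the worst possible loss of fidelity up to the constant factors in (\ref{main}) and (\ref{converse}). For summable correlations it does so with the exact constant (\ref{sharp}).

In the mixing regime there are three levels of information. Two-point correlations guarantee stability up to $\tau/\ln\tau$, and no longer. A four-point bound makes the linear response formula accurate for all $t\ll\tau$. Factorization at every finite order, together with a moment bound, gives the exponential law at $t\sim\tau$.

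Two limitations remain. The input to our bounds is the \emph{quantum} correlation function up to the time of interest. Whether it can be replaced by the classical one beyond the Ehrenfest time, for example in the kicked top, is a separate problem. Nor have we verified the higher-order assumptions of section 2.1 for that model. In addition, the derivation uses the cyclicity of the trace, and section 4 shows that the result fails for general stationary states. Whether it extends to Gibbs states at finite temperature is left open.

\end{document}
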